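\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dz}{\partial_z}
\newcommand{\m}{\mathfrak m}
\newcommand{\K}{\mathcal K}
\newcommand{\Hs}{\mathcal H^2}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Compactness and sharp wall energy for a 3D model of columnar liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the elastic energy of a hexagonal columnar liquid crystal,
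\[
E_\e(u)=\frac12\int_\Omega \frac1\e\big((\tr e)^2-\sigma^2\det e\big)+\e|\dz^2u|^2\,dx\,dz,
\qquad e=\sym\nabla_xu-\tfrac12\dz u\otimes\dz u,
\]
where $u:\Omega\subset\R^3\to\R^2$ and $0<\sigma<2$. As $\e\to0$, we prove local compactness of the gradients of sequences with bounded energy that are bounded in $L^3$, and we find the exact energy of a wall. It is attained by a 1D profile. For $\sigma\ge1$ the columns stay in the plane of the kink. For $\sigma<1$ they leave it, and the energy is lower than that of the planar wall by the factor $\sigma(3-\sigma^2)/2$. We also prove compactness in every dimension for the frame-indifferent version of the energy, an Aviles--Giga functional for maps from $\R^n$ to $\R^{n-1}$.
\end{abstract}

\section{Introduction}

In a columnar liquid crystal the molecules assemble into long flexible columns. The columns are packed on a two-dimensional lattice, usually hexagonal, and slide freely past each other. Discotic liquid crystals, hexagonal phases of surfactants and condensed DNA are examples \cite{dGP,Gra}. Take the undeformed columns parallel to the $z$-axis, let $x=(x_1,x_2)$ be the transverse variables, and let $u(x,z)\in\R^2$ be the displacement of the columns. Their tilt is $w=\dz u$. The spacing between columns is measured perpendicular to them, so tilt compresses the lattice, and the strain is
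\[
e(u)=\sym\nabla_xu-\tfrac12\,w\otimes w .
\]
The standard free energy \cite{dGP,Gra} is
\begin{equation}\label{phys}
\frac12\int_\Omega \lambda(\tr e)^2+2\mu|e|^2+K_3|\dz w|^2\,dx\,dz .
\end{equation}
Here $K_3>0$ is the bend modulus, and the Lam\'e constants of the lattice satisfy $\mu>0$ and $\lambda+\mu>0$. A geometrically exact version is derived in \cite{ASG}.

Few configurations are free of strain. Bouligand \cite{Bou} and Kl\'eman \cite{Kle} identified the smooth ones as the developable domains, in which the columns are orthogonal to a family of planes. Boundary conditions usually rule out a single domain, and neighbouring domains meet along walls where the columns kink \cite{OK}. If the columns are assumed to stay in the plane of the kink, \eqref{phys} reduces to the energy of a 2D smectic. Completing the square, as in \cite{SK}, then gives a wall energy that is cubic in the kink angle. The columns, however, have a second direction in which to bend, and this raises two questions. Do configurations with energy comparable to that of a wall converge strongly to strain-free states, or can they oscillate on fine scales? What is the least energy of a wall when no ansatz is imposed? To our knowledge neither question has been answered before.

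The prototype for such questions is the functional $\int\e^{-1}(1-|\nabla y|^2)^2+\e|\nabla^2y|^2$ of Aviles and Giga \cite{AG}. In the plane, Jin and Kohn \cite{JK} bounded it from below by a divergence, or calibration, and showed that 1D walls are optimal. Compactness was proved in \cite{ADM,DKMO} and again, by velocity averaging, in \cite{JP}. Matching upper bounds for limits with $BV$ gradient are due to \cite{CDL,Pol07}. The work closest to ours is that of Novack and Yan \cite{NY1} on the 2D smectic energy, which is \eqref{phys} for $u=(u_1(x_1,z),0)$. They proved compactness under an $L^p$ bound on the tilt with $p>6$, and a sharp lower bound for limits with bounded $BV$ gradient. The periodic case is treated in \cite{NY3}.

These results do not extend routinely to three dimensions. De Lellis \cite{DL} showed that the planar formula is not the limit of the Aviles--Giga functional there. For 3D smectics, \cite{NY2} gives a calibration and a sharp lower bound, but obtains compactness only under a sign condition on the curvature of the layers. Calibrations for some other higher-dimensional problems can be found in \cite{IM}.

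We answer both questions for columnar phases, for all values of the elastic moduli. Put $\e^2=K_3/(\lambda+2\mu)$ and $\sigma^2=4\mu/(\lambda+2\mu)\in(0,4)$. Up to a constant factor, \eqref{phys} is
\begin{equation}\label{energy}
E_\e(u)=\frac12\int_\Omega\frac1\e Q(e(u))+\e|\dz w|^2\,dx\,dz,\qquad Q(e)=(\tr e)^2-\sigma^2\det e .
\end{equation}
The limit energy is an integral over the jump set $J_w$ of the tilt:
\begin{equation}\label{limit}
E_0(u)=\frac{\alpha}{12}\int_{J_w}\frac{|w^+-w^-|^3}{\sqrt{1+\frac14|w^++w^-|^2}}\,d\Hs,
\qquad
\alpha=\begin{cases}1,&\sigma\ge1,\\[2pt] \frac12\sigma(3-\sigma^2),&\sigma<1.\end{cases}
\end{equation}
We prove
\begin{itemize}
\item compactness, with no a priori bound on the tilt and no sign condition (Theorem \ref{cpt}),
\item the lower bound $\liminf E_\e\ge E_0$ at every strain-free limit (Theorem \ref{lbd}),
\item a matching upper bound when $\nabla u\in BV\cap L^\infty$ (Theorem \ref{ubd}), and
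\item for the frame-indifferent energy, compactness in every dimension and the same wall energy for small kinks (Theorems \ref{ficpt} and \ref{fiwall}).
\end{itemize}

The planar ansatz gives $\alpha=1$. It is therefore correct precisely when $\lambda\le2\mu$, that is, when the Poisson ratio of the lattice is at most $1/2$. Above this value the columns lower their energy by turning out of the plane, and there are two optimal profiles of opposite handedness. This resembles the transition from Ising to Bloch walls in magnets \cite{BG}. In both regimes, no modulation along the wall improves on the 1D profile.

Two points remain open. As in the planar results quoted above, our upper bound needs a $BV$ gradient, so we identify the $\Gamma$-limit only at such states. For the frame-indifferent energy, the upper and lower bounds agree only as the kink angle tends to zero.

Section \ref{sec:pre} fixes notation, and Section \ref{sec:cpt} contains the compactness proof. The lower bound is proved in Section \ref{sec:lbd}, with one algebraic lemma deferred to the Appendix. In Section \ref{sec:ubd} we solve the 1D problem and deduce the upper bound. Section \ref{sec:fi} treats the frame-indifferent energy.

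\section{Preliminaries}\label{sec:pre}

Until Section \ref{sec:fi}, $\Omega\subset\R^3$ is a bounded domain. Constants may depend on $\sigma$. The form $Q$ is rotation invariant and positive definite on symmetric matrices, and
\begin{equation}\label{Q}
Q(e)=e_{11}^2+e_{22}^2+(2-\sigma^2)e_{11}e_{22}+\sigma^2e_{12}^2 .
\end{equation}
The admissible and limiting classes are
\[
\mathcal A=\{u\in H^1(\Omega;\R^2):\dz^2u\in L^2\},\qquad
\mathcal A_0=\{u\in W^{1,1}_\loc(\Omega;\R^2):e(u)=0\text{ a.e.}\}.
\]
If $u\in\mathcal A$ has finite energy, then $w\in L^4$, because $|w|^2=2\dive_xu-2\tr e$. Under mollification of $u$, the tilt thus converges in $L^4_\loc$, while $e$ and $\dz w$ converge in $L^2_\loc$. It suffices to prove the local identities and estimates below for smooth $u$.

For $w\in L^1_\loc$, $J_w$ denotes the set of points where $w$ has distinct approximate limits $w^\pm$ on the two sides of a plane with unit normal $\nu=(\nu',\nu_z)$. This is a Borel set, and $w^\pm,\nu$ can be chosen Borel \cite[Proposition 3.69]{AFP}. No $BV$ assumption is involved. We write $[\,\cdot\,]$ for jumps and set
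\[
\bar w=\tfrac12(w^++w^-),\qquad a=\tfrac12[w].
\]

\begin{lemma}\label{density}
Let $\m\ge0$ be a Radon measure on $\Omega$ and $\Theta(p)=\limsup_{r\to0}\m(B_r(p))/(\pi r^2)$.
\begin{enumerate}
\item[(i)] Let $V\in L^\infty(\Omega;\R^3)$ satisfy $|\dive V|\le\Lambda\m$. If $\Theta(p)<\infty$ and $V$ has approximate limits $V^\pm$ at $p$ on the two sides of a plane with normal $\nu$, then $|[V]\cdot\nu|\le\Lambda\Theta(p)$.
\item[(ii)] If $g\ge0$ is Borel and $\Theta\ge g$ on a Borel set $J$, then $\m(\Omega)\ge\int_Jg\,d\Hs$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), test $\dive V$ with $r^{-2}\zeta((\cdot-p)/r)$, where $\zeta\in C_c^\infty(B_1)$ and $0\le\zeta\le1$. As $r\to0$ we get $|[V]\cdot\nu|\int_{\nu^\perp}\zeta\,d\Hs\le\pi\Lambda\Theta(p)$. Now let $\zeta\uparrow1$. For constant $g$, (ii) is \cite[Theorem 2.56]{AFP}. In general, apply that case to the sets $J\cap\{c^j\le g<c^{j+1}\}$, $j\in\mathbb Z$, and let $c\downarrow1$.
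\end{proof}

\section{Compactness}\label{sec:cpt}

\begin{theorem}\label{cpt}
Let $\e_k\to0$, and let $u_k\in\mathcal A$ satisfy $E_{\e_k}(u_k)+\|u_k\|_{L^3}\le C$. Then there are a subsequence and $u\in\mathcal A_0$ such that
\[
u_k\to u\ \text{ in }W^{1,p}_\loc\text{ for all }p<\tfrac32,\qquad \dz u_k\to\dz u\ \text{ in }L^q_\loc\text{ for all }q<3 .
\]
\end{theorem}

The theorem rests on a regularity estimate along the columns. Its starting point is the interaction identity for Burgers' equation \cite{GP,GJO}, which was applied to periodic 2D smectics in \cite{NY3}.

\begin{proposition}\label{besov}
Let $\e\le1$, let $u\in\mathcal A$ have finite energy, and let $B_{2\rho}\Subset\Omega$ be a ball with $2\rho\le1$. For $0<h\le\rho/4$,
\[
\int_{B_\rho}|w|^3+\frac1h\int_{B_{\rho/2}}|w(x,z+h)-w(x,z)|^3\le C(\rho)\big(1+E_\e(u)+\|u\|_{L^3}^3\big).
\]
\end{proposition}

\begin{proof}
Fix $i\in\{1,2\}$. Differentiating $e_{ii}=\partial_iu_i-\frac12w_i^2$ in $z$ gives $\partial_iw_i=\dz(\frac12w_i^2+e_{ii})$. For $\tau\ge0$, let $d$ and $m$ be the difference and the mean of $w_i(x,z+\tau)$ and $w_i(x,z-\tau)$. Let $g$ be the corresponding difference of $e_{ii}$. Then
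\[
\partial_id=\dz(md+g),\qquad \partial_\tau d=2\dz m .
\]
Multiplying the first equation by $|d|$ and using the second, we find
\begin{equation}\label{inter}
\tfrac1{12}\partial_\tau|d|^3=\partial_i\big(\tfrac12d|d|\big)-\dz\big(\tfrac12md|d|+|d|g\big)+g\,\dz|d| .
\end{equation}

Let $0<r<R\le2\rho$, $s=R-r$ and $I(R)=\int_{B_R}|w|^3$. Take a cutoff $\zeta$ that equals $1$ on $B_{r+s/4}$, is supported in $B_{r+s/2}$, and has $|\nabla\zeta|\le C/s$. For $\tau\le s/4$, multiply \eqref{inter} by $\zeta$ and integrate. The last term contributes at most $C\|e\|_{L^2}\|\dz w\|_{L^2}\le CE_\e(u)$. After an integration by parts, the other terms contribute at most
\[
\frac Cs\int_{B_R}|w|^2+|w|^3+|e|^2\le\frac Cs\big(1+E_\e(u)+I(R)\big).
\]
Since $d=0$ at $\tau=0$, integrating up to $\tau=h/2$ and summing over $i$ gives
\begin{equation}\label{incr}
\int_{B_r}|w(x,z+h)-w(x,z)|^3\le\frac{Ch}s\big(1+E_\e(u)+I(R)\big),\qquad 0<h\le s/2 .
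\end{equation}
By Jensen's inequality, the same bound holds for the integral over $B_r$ of
\begin{equation}\label{quot}
\Big|w(x,z)-\frac{u(x,z+h)-u(x,z)}h\Big|^3 .
\end{equation}
Choose $h$ to be a sufficiently small fixed multiple of $s$. Then
\[
I(r)\le\tfrac12I(R)+C(R-r)^{-3}\|u\|_{L^3}^3+1+E_\e(u).
\]
As $I(2\rho)<\infty$, the standard iteration lemma \cite[Lemma 6.1]{Giu} gives the bound on $I(\rho)$. The second bound is \eqref{incr} with $r=\rho/2$ and $R=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cpt}]
By Proposition \ref{besov}, $w_k=\dz u_k$ is bounded in $L^3_\loc$. Since $e(u_k)\to0$ in $L^2$, $\sym\nabla_xu_k$ is bounded in $L^{3/2}_\loc$. Korn's inequality on horizontal discs, integrated in $z$, shows that $u_k$ is bounded in $W^{1,3/2}_\loc$. Hence a subsequence converges to some $u\in W^{1,3/2}_\loc$ in $L^q_\loc$ for every $q<3$. The bound on \eqref{quot} gives
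\[
\|w_k-w_l\|_{L^q(B_{\rho/2})}\le Ch^{1/3}+2h^{-1}\|u_k-u_l\|_{L^q(B_\rho)} .
\]
Letting $k,l\to\infty$ and then $h\to0$ shows that $w_k\to w$ in $L^q_\loc$. In particular $e(u)=0$, and $\sym\nabla_xu_k\to\sym\nabla_xu$ in $L^p_\loc$ for $p<3/2$. A second application of Korn's inequality completes the proof.
\end{proof}

\begin{remark}
Some bound on $u_k$ is needed, since $u=zc+\frac12(c\cdot x)c$ has zero energy for every $c\in\R^2$.
\end{remark}

\section{The Lower Bound}\label{sec:lbd}

For a smooth function $\phi$ on $\R^2$, define the entropy
\[
\Sigma_\phi(w)=\big(-\nabla\phi(w),\ w\cdot\nabla\phi(w)-\phi(w)\big)\in\R^2\times\R .
\]
We sum over repeated indices and write $\nabla^3\phi[e,\kappa]=\phi_{ijl}e_{ij}\kappa_l$. Set
\[
\Lambda(\phi)=\sup\big\{|\nabla^3\phi(v)[e,\kappa]|: v\in\R^2,\ e=e^T,\ Q(e)\le1,\ |\kappa|\le1\big\}.
\]

\begin{lemma}\label{entropy}
If $\phi\in C_c^\infty(\R^2)$ and $u\in\mathcal A$ has finite energy, then
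\begin{equation}\label{ident}
\dive\Sigma_\phi(w)+\dz\big(\nabla^2\phi(w):e\big)=\nabla^3\phi(w)[e,\dz w].
\end{equation}
\end{lemma}

\begin{proof}
For smooth $u$, the chain rule gives
\begin{align*}
\dz\big(\nabla^2\phi(w):\nabla_xu\big)&=\nabla^3\phi(w)[\sym\nabla_xu,\dz w]+\dive_x\big(\nabla\phi(w)\big),\\
\dz\big(\nabla^2\phi(w):\tfrac12w\otimes w\big)&=\nabla^3\phi(w)[\tfrac12w\otimes w,\dz w]+\dz\big(w\cdot\nabla\phi(w)-\phi(w)\big).
\end{align*}
Subtract the second line from the first.
\end{proof}

For $\phi=w_1^3/6$, \eqref{ident} is the identity behind the 2D smectic bound in \cite{SK,NY1}. That choice loses a constant here unless $\lambda=0$, because it ignores the coupling between $e_{11}$ and $e_{22}$. The sharp choice is
\[
P(v)=\frac\alpha6v_1^3+\frac\beta2v_1v_2^2,\qquad
\beta=\begin{cases}1-\sigma^2/2,&\sigma\ge1,\\ \sigma/2,&\sigma<1,\end{cases}
\]
with $\alpha$ as in \eqref{limit}. Cubics of this form also occur as superpotentials for two-component kinks \cite{BSR}. We have
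\[
\nabla^3P[e,\kappa]=Se\cdot\kappa,\qquad Se:=(\alpha e_{11}+\beta e_{22},\ 2\beta e_{12}).
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{algebra}
\begin{enumerate}
\item[(i)] For every symmetric $e$, $Q(e)=|Se|^2+D(e)$, where
\[
D(e)=\frac{4-\sigma^2}4\times
\begin{cases}\sigma^2e_{22}^2+4(\sigma^2-1)e_{12}^2,&\sigma\ge1,\\[2pt] \big((1-\sigma^2)e_{11}+e_{22}\big)^2,&\sigma<1.\end{cases}
\]
\item[(ii)] For every $\delta>0$ there is $f\in C_c^\infty(\R^2)$ with $f=P$ on $\{|v|\le1\}$ and $\Lambda(f)\le1+\delta$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{lbd}
Let $\e_k\to0$, and let $u_k\in\mathcal A$ converge in $L^1_\loc$ to $u\in\mathcal A_0$. Then
\[
\liminf_{k\to\infty}E_{\e_k}(u_k)\ge E_0(u).
\]
\end{theorem}

\begin{proof}
We may assume that the energies converge to a finite limit, and that the energy densities converge weakly$^*$ to a measure $\m$. Then $\m(\Omega)\le\lim E_{\e_k}(u_k)$, and $e(u_k)\to0$ in $L^2$. For $\zeta\in C_c^\infty(\Omega)$,
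\[
\int\zeta|w_k|^2=-2\int u_k\cdot\nabla_x\zeta-2\int\zeta\tr e(u_k)\ \longrightarrow\ -2\int u\cdot\nabla_x\zeta=\int\zeta|w|^2 .
\]
So $w_k$ is bounded in $L^2_\loc$, and it converges to $w$ weakly and therefore strongly. The right side of \eqref{ident} is bounded by $\Lambda(\phi)\sqrt{Q(e)}\,|\dz w|$, hence by $\Lambda(\phi)$ times the energy density. In the limit,
\[
|\dive\Sigma_\phi(w)|\le\Lambda(\phi)\,\m\qquad\text{for all }\phi\in C_c^\infty(\R^2).
\]

By Lemma \ref{density}(ii), it suffices to show that $\Theta$ dominates the integrand of $E_0$ at each $p\in J_w$. We may assume $\Theta(p)<\infty$. Lemma \ref{density}(i) then gives
\begin{equation}\label{jump}
\big|[\Sigma_\phi(w)]\cdot\nu\big|\le\Lambda(\phi)\Theta(p).
\end{equation}

We first determine $\nu$. Let $\chi\in C_c^\infty(\R^2)$ equal $1$ near $0$, let $\xi\in\R^2$, and take
\[
\phi(v)=\tfrac12\big(\xi\cdot(v-\bar w)\big)^2\chi\big((v-\bar w)/R\big).
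\]
Then $\Lambda(\phi)=O(1/R)$. For large $R$,
\[
[\Sigma_\phi(w)]\cdot\nu=2(\xi\cdot a)\ \xi\cdot(\nu_z\bar w-\nu').
\]
By \eqref{jump} this vanishes for every $\xi$. Since $a\ne0$, we obtain
\begin{equation}\label{normal}
\nu=\nu_z(\bar w,1),\qquad |\nu_z|=(1+|\bar w|^2)^{-1/2}.
\end{equation}

Next rotate the $x$-axes so that $a=(|a|,0)$, and take $\phi(v)=|a|^3f((v-\bar w)/|a|)$ with $f$ from Lemma \ref{algebra}. Then $\Lambda(\phi)\le1+\delta$. By \eqref{normal} and the homogeneity of $P$,
\[
[\Sigma_\phi(w)]\cdot\nu=\nu_z\big[(w-\bar w)\cdot\nabla\phi(w)-\phi(w)\big]=2\nu_z\big(P(a)-P(-a)\big)=\tfrac23\alpha|a|^3\nu_z .
\]
Letting $\delta\to0$ in \eqref{jump} gives $\Theta(p)\ge\frac\alpha{12}|[w]|^3(1+|\bar w|^2)^{-1/2}$.
\end{proof}

\begin{remark}\label{planar}
Suppose that all jumps of $w$ are parallel to the $x_1$-axis, and that the out-of-plane bending energy $\e_k\int|\dz w_{k,2}|^2$ tends to $0$. Then the lower bound holds with $\alpha=1$ for every $\sigma$. To see this, repeat the proof with $\alpha=1$ and $\beta=1-\sigma^2/2$. By \eqref{Q} we still have $(e_{11}+\beta e_{22})^2\le Q(e)$. The remaining term $2\beta e_{12}\dz w_{k,2}$ tends to $0$ in $L^1$. Thus for $\sigma<1$ an optimal wall must bend out of the plane of the kink.
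\end{remark}

\section{The Optimal Profile and the Upper Bound}\label{sec:ubd}

\begin{theorem}\label{ubd}
Let $\partial\Omega$ be $C^2$, and let $u\in\mathcal A_0$ have $\nabla u\in BV(\Omega)\cap L^\infty(\Omega)$. Then there are smooth $u_\e$ such that $u_\e\to u$ in $W^{1,p}(\Omega)$ for all $p<\infty$ and $E_\e(u_\e)\to E_0(u)$.
\end{theorem}

We first solve the problem for a single flat wall. For $a=(|a|,0)\ne0$ and $v\in C^1(\R;\R^2)$ with $v(\pm\infty)=\pm a$, let
\[
\mathcal I(v)=\frac12\int_\R Q\big(\tfrac12(a\otimes a-v\otimes v)\big)+|v'|^2\,ds .
\]
The potential equals $\frac14(|a|^2-|v|^2)^2+\frac14\sigma^2|a|^2v_2^2$. The profiles below are the known kinks of this potential \cite{BG,Mon,STB}.

\begin{proposition}\label{profile}
The minimum of $\mathcal I$ is $\frac23\alpha|a|^3$. Up to translation, the minimizers are
\begin{align*}
v(s)&=|a|\Big(\tanh\frac{|a|s}2,\ 0\Big)&&\text{if }\sigma\ge1,\\
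v(s)&=|a|\Big(\tanh\frac{\sigma|a|s}2,\ \pm\sqrt{1-\sigma^2}\,\sech\frac{\sigma|a|s}2\Big)&&\text{if }\sigma<1 .
\end{align*}
The infimum is unchanged if we require $v=\pm a$ near $\pm\infty$.
\end{proposition}

\begin{proof}
Let $e=\frac12(a\otimes a-v\otimes v)$. Then $Se\cdot v'$ is the derivative of $\nabla P(a)\cdot v-P(v)$, so its integral is $4P(a)=\frac23\alpha|a|^3$. By Lemma \ref{algebra}(i),
\[
\mathcal I(v)=\tfrac23\alpha|a|^3+\frac12\int_\R|v'-Se|^2+D(e)\,ds .
\]
Write $v(s)=|a|\,(p,q)(|a|s/2)$. The equation $v'=Se$ becomes
\[
p'=\alpha(1-p^2)-\beta q^2,\qquad q'=-2\beta pq .
\]
If $\sigma\ge1$, then $D(e)=0$ means $q=0$, and so $p'=1-p^2$. If $\sigma<1$, then $D(e)=0$ means $q^2=(1-\sigma^2)(1-p^2)$. The system then reads $p'=\sigma(1-p^2)$, $q'=-\sigma pq$. In each case the solutions with the required limits are the stated ones. They and their derivatives converge exponentially at $\pm\infty$, so cutting them off far out changes $\mathcal I$ by an arbitrarily small amount.
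\end{proof}

To pass from flat walls to general ones we use a theorem of Poliakovsky. He obtains the limit as a periodic cell formula, which is at most the 1D formula stated here.

\begin{theorem}[{\cite[Theorem 1.1]{Pol}}]\label{pol}
Let $G:\R^{2\times3\times3}\times\R^{2\times3}\to[0,\infty)$ be $C^1$. Let $u:\R^3\to\R^2$ satisfy $\nabla u\in BV(\R^3)\cap L^\infty(\R^3)$, $|D\nabla u|(\partial\Omega)=0$, and $G(0,\nabla u)=0$ a.e.\ in $\Omega$. Then there are smooth $u_\e$ with $\nabla u_\e\to\nabla u$ in $L^p$ for all $p<\infty$ and
\[
\lim_{\e\to0}\frac1\e\int_\Omega G(\e\nabla^2u_\e,\nabla u_\e)
\le\int_{\Omega\cap J_{\nabla u}}\inf_r\int_\R G\big(r'\otimes\nu\otimes\nu,\ \nabla u^-+r\otimes\nu\big)\,ds\,d\Hs .
\]
Here $[\nabla u]=c\otimes\nu$, and the infimum is over $r\in C^1(\R;\R^2)$ with $r=0$ near $-\infty$ and $r=c$ near $+\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ubd}]
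We first extend $u$ to $\R^3$ with compact support. Use a partition of unity and $C^2$ charts that flatten the boundary, and in each chart set $u(\cdot,-s)=-3u(\cdot,s)+4u(\cdot,s/2)$. The traces of $u$ and $\nabla u$ match across $\partial\Omega$, so Theorem \ref{pol} applies to the density of \eqref{energy}.

At a point of $J_{\nabla u}\cap\Omega$ we have $[w]=\nu_zc$ with $c\ne0$. Both traces are strain-free, so
\[
\sym(c\otimes\nu')=\tfrac12[w\otimes w]=\nu_z\sym(c\otimes\bar w).
\]
This forces \eqref{normal}. In particular $\nu_z\ne0$ and the point lies in $J_w$. Orient $\nu$ so that $\nu_z>0$, and put $v=\nu_zr-a$, which runs from $-a$ to $a$. The matrix $\nabla u^-+r\otimes\nu$ has tilt $\bar w+v$ and strain
\[
\tfrac12(\bar w-a)\otimes(\bar w-a)+\sym\big((v+a)\otimes\bar w\big)-\tfrac12(\bar w+v)\otimes(\bar w+v)=\tfrac12(a\otimes a-v\otimes v).
\]
Its bending term is $\nu_z^2|v'|^2$. After rescaling $s$, Proposition \ref{profile} shows that the infimum in Theorem \ref{pol} equals $\frac23\alpha|a|^3\nu_z$, which is the integrand of $E_0$. Adding constants to $u_\e$ gives convergence in $W^{1,p}(\Omega)$. The reverse inequality is Theorem \ref{lbd}.
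\end{proof}

\section{The Frame-Indifferent Energy}\label{sec:fi}

The strain $e(u)$ is an approximation for small tilt. To remove this restriction, describe the columns as the level sets of a map $y:\Omega\subset\R^n\to\R^{n-1}$, where $\Omega$ is a bounded domain and $n\ge2$. Consider
\[
\mathcal F_\e(y)=\frac12\int_\Omega\frac1\e W(\nabla y)+\e|\nabla^2y|^2,\qquad W(F)=Q\big(\tfrac12(I-FF^T)\big).
\]
For $n=3$, $Q$ is as before, and $y=x-u$ has strain $e(u)-\frac12\nabla_xu\nabla_xu^T$. For $n\ne3$ we take $Q(e)=|e|^2$, so that $n=2$ gives the Aviles--Giga functional. As in that functional, the whole Hessian is penalized. The zero set of $W$ is $\K=\{F:FF^T=I\}$.

\begin{theorem}\label{ficpt}
Let $n\ge2$ and $\e_k\to0$, and let $y_k\in H^2(\Omega;\R^{n-1})$ satisfy $\mathcal F_{\e_k}(y_k)\le C$. Then $\{\nabla y_k\}$ is relatively compact in $L^4(\Omega)$, and every limit takes values in $\K$.
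\end{theorem}

\begin{theorem}\label{fiwall}
Let $n=3$. There is a nonincreasing function $\gamma:(0,2]\to(0,1]$, depending only on $\sigma$, with $\gamma(0+)=1$ and the following property. If $y$ is locally Lipschitz with $\nabla y\in\K$ a.e., $\e_k\to0$, and $y_k\in H^2$ converge to $y$ in $L^1_\loc$, then
\[
\liminf_{k\to\infty}\mathcal F_{\e_k}(y_k)\ge\frac\alpha{12}\int_{J_{\nabla y}}\gamma\big(|[\nabla y]|\big)\,|[\nabla y]|^3\,d\Hs .
\]
If in addition $\partial\Omega$ is $C^2$ and $\nabla y\in BV(\Omega)$, there are smooth $y_\e\to y$ in $W^{1,p}$ for all $p<\infty$ with
\[
\limsup_{\e\to0}\mathcal F_\e(y_\e)\le\frac\alpha{12}\int_{J_{\nabla y}}|[\nabla y]|^3\,d\Hs .
\]
\end{theorem}

Both theorems follow from a nonlinear version of Lemma \ref{entropy}. Define $\tau(F)\in\R^n$ by $\tau(F)\cdot v=\det\binom{F}{v^T}$. Then $F\tau(F)=0$ and $|\tau(F)|^2=\det FF^T$. When $|I-FF^T|<1$, the tangent to the columns and the spatial strain are
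\[
t=\frac{\tau(F)}{|\tau(F)|},\qquad \eta=\tfrac12\big(I-t\otimes t-F^TF\big).
\]
We have $\eta t=0$, and on $t^\perp$ the matrix $\eta$ has the same eigenvalues as $\frac12(I-FF^T)$. We write $Q(\eta)$ for the value of $Q$ on this restriction, so $W(F)=Q(\eta)$.

Let $\phi\in C^\infty(\R^n\setminus\{0\})$ be positively $1$-homogeneous, and set
\begin{align*}
M(\phi)&=\max_{|t|=1}\big(|\nabla\phi(t)|+|\nabla^2\phi(t)|\big),\\
\Lambda^*(\phi)&=\max\big\{|\nabla^3\phi(t)[\eta,\kappa]|:|t|=1,\ \eta=\eta^T,\ \eta t=0,\ Q(\eta)\le1,\ |\kappa|\le1\big\}.
\end{align*}
For $n=2$ the fields $\nabla\phi(t)$ are the entropies of \cite{DKMO}.

\begin{lemma}\label{fient}
For each such $\phi$ and $0<\delta\le\frac12$ there is a smooth, compactly supported $V:\R^{(n-1)\times n}\to\R^n$ with $V=-\nabla\phi\circ\tau$ on $\K$ such that, for all $y\in H^2$,
\[
|\dive V(\nabla y)|\le\big((1+\delta)\Lambda^*(\phi)+C_\delta M(\phi)\big)\sqrt{W(\nabla y)}\,|\nabla^2y| .
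\]
The constant $C_\delta$ does not depend on $\phi$.
\end{lemma}

\begin{proof}
By the chain rule the claim is a pointwise inequality in $(\nabla y,\nabla^2y)$, so we may take $y$ smooth. We work first where $F=\nabla y$ satisfies $|I-FF^T|<\delta$. Let
\[
A=\nabla^2\phi(t),\qquad (\nabla t)_{ij}=\partial_jt_i,\qquad \partial_t=t\cdot\nabla,\qquad \kappa=\partial_tt .
\]
Homogeneity gives $At=0$. Differentiating $Ft=0$ gives $F\partial_jt=-(\partial_jF)t$. Since $\partial_jt\perp t$ and the singular values of $F$ are at least $\sqrt{1-\delta}$, it follows that
\[
|\kappa|\le|\nabla t|\le(1+\delta)|\nabla^2y| .
\]
Because $\nabla^2y$ is symmetric, the same relation reads $\partial_tF=-F\nabla t$. Using $At=0$ twice, we obtain
\[
A:\partial_t\eta=\tr(AF^TF\nabla t)=\tr(A\nabla t)-2\tr(A\eta\nabla t).
\]
Also $\tr(A\nabla t)=\dive(\nabla\phi(t))$. Hence the field $\Sigma=(A:\eta)t-\nabla\phi(t)$ satisfies
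\[
\dive\Sigma=\nabla^3\phi(t)[\eta,\kappa]+(A:\eta)\dive t-2\tr(A\eta\nabla t).
\]
The first term is at most $(1+\delta)\Lambda^*\sqrt W|\nabla^2y|$ in absolute value, and the others are at most $CM\sqrt W|\nabla^2y|$.

Now set $V=\chi\Sigma$, where $\chi(F)\in[0,1]$ is smooth, is supported in $\{|I-FF^T|<\delta\}$, and equals $1$ on $\{|I-FF^T|\le\delta/2\}$. The term in which $\chi$ is differentiated is at most $C_\delta M|\nabla^2y|$. It vanishes unless $\sqrt W\ge c\delta$, so it obeys the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ficpt}]
Let $F_k=\nabla y_k$. Then $F_kF_k^T\to I$ in $L^2$, and along a subsequence $F_k\rightharpoonup F$ in $L^4$. Let $t_k$ be the tangent associated with $F_k$ where it is defined, and a fixed unit vector elsewhere. We prove that $t_k$ is compact by velocity averaging, as was done for $n=2$ in \cite{JP}, and then recover $F_k$ from $t_k$.

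\emph{Step 1: entropies.} By Lemma \ref{fient}, $\dive V(F_k)$ is bounded in $L^1$. It is also bounded in $W^{-1,\infty}$, so it is relatively compact in $H^{-1}_\loc$ by Murat's lemma \cite{Mur}. Moreover $|V(F_k)+\nabla\phi(t_k)|\le C|I-F_kF_k^T|$, which tends to $0$ in $L^2$. Thus $\dive(\nabla\phi(t_k))$ is relatively compact in $H^{-1}_\loc$ for every $\phi$.

\emph{Step 2: half-spheres.} Along a subsequence, the images of Lebesgue measure on $\Omega$ under $t_k$ converge weakly$^*$ to a measure $\omega$ on $S^{n-1}$. By Fubini's theorem, $\omega(\xi^\perp)=0$ for a.e.\ $\xi\in S^{n-1}$. Fix such a $\xi$ and let $\theta_k^\xi=\mathbf 1_{\{t_k\cdot\xi>0\}}$. Take $\phi_j(p)=|p|\,g_j(\xi\cdot p/|p|)$, where $g_j$ is smooth, $|g_j'|\le1$, and $g_j(s)=\max(s,0)$ for $|s|\ge1/j$. Then
\[
\limsup_{k\to\infty}\|\nabla\phi_j(t_k)-\xi\theta_k^\xi\|_{L^2}^2\le C\,\omega\big(\{|p\cdot\xi|\le1/j\}\big)\longrightarrow0\qquad(j\to\infty).
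\]
By Step 1, $\xi\cdot\nabla\theta_k^\xi$ is relatively compact in $H^{-1}_\loc$.

\emph{Step 3: averaging.} Fix $\zeta\in C_c^\infty(\Omega)$ and let $f_k^\xi=\zeta\theta_k^\xi$. These functions are bounded in $L^2$ uniformly in $k$ and $\xi$. For a.e.\ $\xi$, the sequence $\xi\cdot\nabla f_k^\xi$ is relatively compact in $H^{-1}(\R^n)$. Also $\zeta t_k=c_n\int_{S^{n-1}}\xi f_k^\xi\,d\xi$. At frequency $\ell$, split the sphere into the band $|\xi\cdot\ell|\le\delta|\ell|$, of measure at most $C\delta$, and its complement. The Cauchy--Schwarz inequality gives
\[
\int_{|\ell|>R}|\widehat{\zeta t_k}|^2\,d\ell\le C\delta+\frac C{\delta^2}\int_{S^{n-1}}\sup_j\int_{|\ell|>R}\frac{|\xi\cdot\ell|^2}{|\ell|^2}\,|\widehat{f_j^\xi}|^2\,d\ell\,d\xi .
\]
The supremum is bounded, and it tends to $0$ as $R\to\infty$ for a.e.\ $\xi$. By dominated convergence, the left side tends to $0$ uniformly in $k$. So along a further subsequence $t_k\to t$ in $L^2_\loc$, with $|t|=1$.

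\emph{Step 4: the full gradient.} On a ball in $\Omega$, Lipschitz truncation \cite[Proposition A.1]{FJM} gives uniformly Lipschitz maps $\tilde y_k$ with
\[
\|\nabla\tilde y_k-F_k\|_{L^2}^2\le C\int_{\{|F_k|>2\sqrt n\}}|F_k|^2\longrightarrow0 .
\]
The components of $\tau$ are minors, so $\tau(\nabla\tilde y_k)\rightharpoonup\tau(F)$. On the other hand $\tau(\nabla\tilde y_k)-t_k\to0$ in measure. Hence $\tau(F)=t$, and the product of the singular values of $F$ is $1$. By convexity of the operator norm, none of them exceeds $1$. Therefore $F\in\K$ a.e. Finally $|F_k|^2\to n-1=|F|^2$ in $L^2(\Omega)$, so $\|F_k\|_{L^4}\to\|F\|_{L^4}$ and the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiwall}]
At a point of $J_{\nabla y}$, the traces $F^\pm\in\K$ satisfy $F^+=F^-+c\otimes\nu$ with $c\ne0$. The identity $F^+F^{+T}=F^-F^{-T}$ gives $\sym(c\otimes(2F^-\nu+c))=0$. Hence
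\[
c=-2F^-\nu,\qquad F^+=F^-(I-2\nu\otimes\nu),\qquad t^+=-(I-2\nu\otimes\nu)t^- .
\]
In suitable orthonormal coordinates $p=(p',p_3)$ with third axis $\pm\nu$, we therefore have $t^\pm=(\pm\sin\theta,0,\cos\theta)$ with $0<\theta\le\pi/2$, and $|[\nabla y]|=2\sin\theta$.

\emph{Upper bound.} Put $a=F^+\nu=-F^-\nu$. The profiles in Theorem \ref{pol} have the form $F=F^-(I-\nu\otimes\nu)+v\otimes\nu$, with $v$ running from $-a$ to $a$. Since $I-FF^T=a\otimes a-v\otimes v$, their energy is exactly $\mathcal I(v)$. As $|a|=\frac12|[\nabla y]|$, we conclude as in the proof of Theorem \ref{ubd}.

\emph{Lower bound.} We may assume that the energies converge to a finite limit and that their densities converge weakly$^*$ to $\m$. By Theorem \ref{ficpt}, $\nabla y_k\to\nabla y$ in $L^4$. Lemmas \ref{fient} and \ref{density}(i) give, at each jump point with $\Theta<\infty$,
\begin{equation}\label{fijump}
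\big|[\partial_3\phi(t)]\big|\le\big((1+\delta)\Lambda^*(\phi)+C_\delta M(\phi)\big)\,\Theta .
\end{equation}
For $\phi=p_1p_3/|p|$ the left side is $2\sin^3\theta$. Hence $\Theta\ge c\sin^3\theta$ for all $\theta$, with $c=c(\sigma)>0$.

For small $\theta$, let $b=\tan\theta$ and take $f$ from Lemma \ref{algebra}. Define
\[
\phi(p)=b^3p_3\,f\Big(\frac{p'}{bp_3}\Big)\quad\text{for }p_3>0,\qquad \phi(p)=0\quad\text{otherwise}.
\]
In the following estimates the constants depend on $\delta$ but not on $b$. Every unit vector in the support of $\phi$ is $(0,0,1)+O(b)$. At such a vector, a derivative of $\phi$ with $j$ horizontal indices is $O(b^{3-j})$, and the horizontal third derivatives are $p_3^{-2}\nabla^3f$. If $\eta t=0$, the horizontal block $\eta'$ of $\eta$ satisfies $Q(\eta')\le(1+O(b))Q(\eta)$. Consequently
\[
M(\phi)=O(b),\qquad \Lambda^*(\phi)\le1+\delta+O(b).
\]
At $t^\pm$ the argument of $f$ is $v=(\pm1,0)$, and $\partial_3\phi=b^3(f-v\cdot\nabla f)=\mp\alpha b^3/3$. So \eqref{fijump} yields
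\[
\Theta\ge\frac{\frac23\alpha\tan^3\theta}{(1+\delta)^2+O(\theta)} .
\]
Since $\frac23\alpha\sin^3\theta=\frac\alpha{12}|[\nabla y]|^3$ and $\delta$ is arbitrary, the two bounds on $\Theta$ provide a function $\gamma$ as in the statement. Lemma \ref{density}(ii) finishes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{algebra}]
(i) By \eqref{Q},
\[
Q(e)-|Se|^2=(1-\alpha^2)e_{11}^2+(2-\sigma^2-2\alpha\beta)e_{11}e_{22}+(1-\beta^2)e_{22}^2+(\sigma^2-4\beta^2)e_{12}^2 .
\]
For $\sigma\ge1$ the four coefficients are
\[
0,\qquad 0,\qquad \tfrac14\sigma^2(4-\sigma^2),\qquad (\sigma^2-1)(4-\sigma^2).
\]
For $\sigma<1$ they are
\[
\tfrac14(4-\sigma^2)(1-\sigma^2)^2,\qquad \tfrac12(4-\sigma^2)(1-\sigma^2),\qquad \tfrac14(4-\sigma^2),\qquad 0 .
\]
In both cases the sum is $D(e)$.

(ii) Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $L\ge1$ set $\chi_L(v)=\chi(L^{-1}\log|v|)$ and $f=\chi_LP$. For $j=1,2,3$ we have $|\nabla^j\chi_L|\le CL^{-1}|v|^{-j}$. Since $P$ is homogeneous of degree three,
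\[
|\nabla^3f-\chi_L\nabla^3P|\le C/L .
\]
By (i), $|\nabla^3P[e,\kappa]|\le\sqrt{Q(e)}\,|\kappa|$. Hence $\Lambda(f)\le1+C/L$, and it remains to take $L$ large.
\end{proof}

\end{document}
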